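# Deciding recognizability and synchronicity of deterministic rational relations over infinite words

Claude

*Autonomous unpublished manuscript*

**Abstract.** The membership problem for two classes of word relations asks whether a given relation of the larger class lies in the smaller one. For the recognizable, synchronous, deterministic rational and rational relations, the decidability of two such problems has remained open. Both take as input a deterministic multitape automaton over infinite words. One asks whether its relation is recognizable, and the other whether it is synchronous. We prove that both are decidable, for any number of tapes, and that the simpler presentation can be computed when it exists. The first algorithm runs in elementary time, and so does the second for each fixed number of tapes. Our method resembles the Ramsey and pumping argument by which To and Libkin derive decidability from a semantic regularity condition. It follows that a deterministic rational relation can be tested for equality with a synchronous one, although equality of two deterministic rational relations is undecidable. Finally, we show that the tape-by-tape test used for synchronous relations is undecidable in our setting.

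## 1 Introduction

Finite automata with several tapes are a standard way of presenting relations on words. Over infinite words they describe, for example, transitions of systems with real-valued variables and input-output specifications of reactive programs. They come in four strengths:

- *recognizable* relations, where each tape is examined separately;
- *synchronous* (or automatic) relations, where the heads move in lockstep [8];
- *deterministic rational* relations, where the control state determines which head moves [12];
- *rational* relations, where the automaton is nondeterministic.

Each class strictly contains the previous one, and the smaller classes have better algorithms. For instance, structures with synchronous relations have decidable first-order theories, whereas inclusion of deterministic rational relations is undecidable [7].

One would therefore like to know when a given relation has a presentation of a weaker kind. This cannot be read off the head movements. An automaton that alternately scans two tapes for the next letter $a$, and accepts if it always finds one, lets its heads drift arbitrarily far apart. Yet its relation only says that both words contain infinitely many $a$'s.

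For rational relations the membership problems are undecidable. Over finite words all the other cases are decidable [2, 5]. Over infinite words, recognizability of synchronous relations is decidable [10]. The two remaining problems, recognizability and synchronicity of deterministic rational relations over infinite words, are listed as open by Bergsträßer and Ganardi [2]. Their algorithms for finite words rest on the equivalence test for deterministic multitape automata [9], and equivalence is undecidable over infinite words [4, 10].

In this paper we solve both problems. Our use of Ramsey's theorem and pumping resembles the approach of To and Libkin [14, 15] to liveness checking. They impose a semantic condition, namely that the reachability relation is effectively regular. A witness for liveness then becomes an infinite clique in a regular relation. Ramsey's theorem cuts it into segments that an automaton cannot distinguish, and pumping brings it into a form that can be searched for.

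In our setting the semantic condition is the very property being tested, so the automaton that it provides is unknown. We therefore pump in two automata at once. The given automaton supplies the loops, and the unknown one guarantees that high powers of these loops are harmless. The resulting bounds depend on the given automaton alone.

*Contributions* We prove two metatheorems. The first says that if the relation of a deterministic multitape automaton is recognizable at all, then it is recognized by one particular congruence that can be computed from the automaton. This makes recognizability decidable in elementary time. The main new step concerns the periodic parts of words. From two congruent periods with different outcomes we build nested periods with alternating outcomes, until the automaton runs out of priorities.

The second metatheorem says that a synchronous relation is recognizable if it is invariant under a shift that moves all tapes by different amounts. Together, the two results decide, for any partition of the tapes, whether the relation is a finite union of products of synchronous relations on the blocks. Synchronicity is the case of a single block. Table 1 gives an overview. We do not determine the exact complexity of these problems.

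*Organization* Section 2 fixes notation. Section 3 states the metatheorems, and Section 4 draws consequences. Section 5 contains an undecidability result. The longer proofs are given in full in the appendix.

*Related Work* Over finite words, Carton, Choffrut and Grigorieff [5] decided recognizability of deterministic rational relations by adapting the regularity test for deterministic pushdown automata [13, 16]. Our treatment of finite prefixes (Lemmas 7 and 10) follows this line, with an extra argument because the other tapes never run out. Bergsträßer and Ganardi [2] improved the complexity and reduced synchronicity to recognizability. The outline of our reduction in Theorem 4 is theirs. Over infinite words it needs our second metatheorem.

Infinite cliques were used to decide recognizability of synchronous relations in [1, 3], and over infinite words in [2, 10]. These algorithms construct a synchronous automaton for the relation "some context distinguishes the two words". No such automaton is available to us, which is why the theorems of [14, 15] do not apply directly. The bound on alternating chains in Lemma 8 is a multitape form of an argument of Wagner [17].

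## 2 Preliminaries

**Words and relations** Fix finite alphabets $\Sigma_1,\dots,\Sigma_k$ and write $[k]=\{1,\dots,k\}$. A *finite tuple* is an element of $\prod_j\Sigma_j^*$, an *infinite tuple* is an element of $\prod_j\Sigma_j^\omega$, and a *relation* is a set of infinite tuples. Subscripts denote components. Concatenation, powers and prefixes of tuples are componentwise. We write $x[j:=y]$ for $x$ with its $j$th component replaced by $y$. A word is *UP* (ultimately periodic) if it has the form $uv^\omega$, and a tuple is UP if all its components are.

Given a relation $R$, the *value* of an infinite tuple is 1 if it lies in $R$ and 0 otherwise. The *residual* of $R$ by a finite tuple $u$ is $u^{-1}R=\{x: ux\in R\}$. For each tape $j$ we define two equivalences.

- For $y,y'\in\Sigma_j^\omega$, let $y\sim_j y'$ if $x[j:=y]$ and $x[j:=y']$ have the same value for every $x$.
- For $u,v\in\Sigma_j^*$, let $u\approx_j v$ if $uy\sim_j vy$ for every $y$.

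The second is a right congruence.

A relation is *recognizable* if it is a finite union of products $L_1\times\dots\times L_k$ of $\omega$-regular languages. It is *synchronous* if it is $\omega$-regular as a language over $\Sigma_1\times\dots\times\Sigma_k$. Recognizable relations are synchronous. Both classes are effectively closed under Boolean operations and residuals, and their nonempty members contain UP tuples. Synchronous relations are also closed under first-order definitions with UP constants. See [8, 11] for background.

**Automata and transducers** A *deterministic $k$-tape automaton* $\mathcal A$ has a finite set $Q$ of states and an initial state $q_0$. Each state has a tape $j\in[k]$, one successor for each letter of $\Sigma_j$, and a *priority* in $\{1,\dots,h\}$. In each step the automaton consumes the next letter on the tape of its current state. It accepts an infinite tuple if the largest priority seen infinitely often is even. The accepted relation $R(\mathcal A)$ is called *deterministic rational*. The size of $\mathcal A$ includes $k$, $h$ and the alphabets.

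Other conventions allow partial transition functions, silent moves or Muller acceptance, or require accepting runs to read every tape infinitely often. Standard constructions convert these to our form in elementary time. By determinization of $\omega$-automata, synchronous relations are effectively deterministic rational.

We write $R_q$ for the relation accepted from state $q$. The *label* of a path is the tuple that it consumes, and its *$j$-label* is the $j$th component. If a path from $q$ to $q'$ has label $u$, then $R_{q'}=u^{-1}R_q$.

A *Büchi transducer* is a nondeterministic automaton in which each transition reads one letter on one tape and some transitions are final. It accepts an infinite tuple $x$ if some path from an initial state has label $x$ and uses infinitely many final transitions. Such a path reads every tape infinitely often. A product construction intersects a Büchi transducer with a recognizable relation. A Büchi transducer accepts some tuple iff it has a reachable cycle that reads every tape and contains a final transition, and in that case it accepts a UP tuple.

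The *projection* of an automaton or transducer to tape $j$ is the nondeterministic finite automaton (NFA) with the same states that has an $a$-transition from $q$ to $q'$ whenever some path from $q$ to $q'$ has $j$-label $a$.

**Congruences and cells** NFAs may have several initial states. For $s\ge1$ and words $u,v$ over the same alphabet, let $u\equiv_s v$ if every NFA with at most $s$ states accepts both or neither. Such words connect the same pairs of states in every NFA of that size. Hence $\equiv_s$ is a congruence, and the empty word is alone in its class. The quotient monoid is finite and can be computed in elementary time. Every class contains a word shorter than the index.

A pair of words $(t,e)$ is *$s$-linked* if $e$ is nonempty, $te\equiv_s t$ and $ee\equiv_s e$. It determines the *$s$-cell* $[t][e]^\omega$, where brackets denote $\equiv_s$-classes. By Ramsey's theorem, every infinite word lies in an $s$-cell.

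Every UP word in $[t][e]^\omega$ has the form $t'e'^\omega$ with $t'\equiv_s t$ and $e'\equiv_s e$. Indeed, it has finitely many suffixes, so two cut points of its factorization are followed by the same suffix.

## 3 Metatheorems for recognizability and synchronicity

We begin with a known criterion. It says that a synchronous relation is recognizable exactly when none of the relations $\not\sim_j$ has an infinite clique.

**Proposition 1 (cf. [5, 10]).** *For a synchronous relation $R$, the following are equivalent:*

1. *$R$ is recognizable;*
2. *every $\sim_j$ has finite index;*
3. *for every $j$, the UP words meet only finitely many classes of $\sim_j$.*

*Proof.* Only the implication from (3) to (1) needs an argument. The class of a UP word is first-order definable from $R$ and that word, so it is $\omega$-regular. The complement of the union of these finitely many classes is $\omega$-regular and contains no UP word, so it is empty. Changing one component at a time shows that $R$ is a union of products of classes. ∎

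### 3.1 A metatheorem for recognizability

Consider the following condition on a relation $R$ and a number $s$:

> **(C1)** Every product $C_1\times\dots\times C_k$ of $s$-cells is contained in $R$ or disjoint from $R$.

This condition implies that $R$ is recognizable, and for a given $s$ it can be checked. The next theorem says that one computable value of $s$ suffices.

**Theorem 2.** *From a deterministic $k$-tape automaton $\mathcal A$ one can compute in elementary time a number $s^*$ such that $R(\mathcal A)$ is recognizable iff it satisfies **(C1)** with $s=s^*$. Thus, recognizability of $R(\mathcal A)$ is decidable in elementary time, with $k$ part of the input. If the answer is positive, a presentation as a finite union of products can be computed in elementary time as well.*

The proof, in Appendix A, assumes that $R(\mathcal A)$ is recognizable and has two stages. First we show that the period of a UP word can be replaced by any congruent period. Inequivalent prefixes can then be distinguished by contexts with short periods. The automaton running on such a context behaves like a small NFA, and this lets us bound the index of $\approx_j$.

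### 3.2 A metatheorem for synchronous relations

If a state $q$ lies on a cycle with label $z$, then $z^{-1}R_q=R_q$. When the components of $z$ have different lengths, repeating the cycle drives the heads apart. This suggests a second condition:

> **(C2)** There is a finite tuple $z$, whose components have pairwise different lengths, such that $z^{-1}R=R$.

Intuitively, a synchronous automaton can compare the tapes in only one alignment. Under **(C2)** its answer must survive arbitrarily large changes of alignment, so it cannot depend on such a comparison.

**Theorem 3.** *Every synchronous relation satisfying **(C2)** is recognizable.*

The lengths must differ: the equality relation is invariant under $z=(a,a)$ and is not recognizable. The proof is in Appendix B.

### 3.3 A metatheorem for partitions of the tapes

Let $\Pi$ be a partition of $[k]$. We write $R^\Pi$ for the relation obtained by regarding the tapes of each block as one tape over the product alphabet. We call $R$ *$\Pi$-recognizable* if $R^\Pi$ is recognizable. Equivalently, $R$ is a finite union of products of synchronous relations on the blocks. Combining Theorems 2 and 3 gives the following result.

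**Theorem 4.** *Given a deterministic $k$-tape automaton $\mathcal A$ and a partition $\Pi$ of $[k]$, one can decide whether $R(\mathcal A)$ is $\Pi$-recognizable, and compute a corresponding presentation if it is. For each fixed $k$ the running time is elementary.*

The proof, in Appendix C, is by induction from finer to coarser partitions.

## 4 Applications

Theorem 2 settles the first of the two open problems. We now obtain the second, together with some further consequences.

**Synchronicity.** A relation is synchronous iff it is $\Pi$-recognizable for the partition with one block. Theorem 4 therefore yields:

**Theorem 5.** *It is decidable whether a given deterministic rational relation over infinite words is synchronous. If it is, a synchronous Büchi automaton for it can be computed. For each fixed arity the running time is elementary.*

**Equivalence with a synchronous relation.** Given a deterministic multitape automaton $\mathcal A$ and a synchronous Büchi automaton $\mathcal B$, we can decide whether they accept the same relation. If $R(\mathcal A)$ is not synchronous, the answer is no. Otherwise we compute a synchronous automaton for it and compare two $\omega$-regular languages.

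**Automatic presentations.** Suppose that a transition system has an $\omega$-regular set of states and deterministic rational transition relations. By Theorem 5 we can decide whether this encoding is $\omega$-automatic. If it is, we obtain the automata needed for first-order model checking.

**Finite words.** Extend each finite word by infinitely many copies of an endmarker. This turns a deterministic rational relation over finite words into one over infinite words, and it preserves and reflects both recognizability and synchronicity. So our theorems contain the decidability results of [2, 5] for these problems, though not their complexity bounds.

| Input | Question | Finite words | Infinite words |
|---|---|---|---|
| synchronous | recognizable? | PSPACE-complete [1, 3] | PSPACE-complete [2] |
| deterministic rational | recognizable? | decidable [5]; in P for $k=2$ [2] | **decidable, elementary** |
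| deterministic rational | synchronous? | decidable; in P for $k=2$ [2] | **decidable, elementary for fixed $k$** |

**Table 1.** Membership problems below the rational relations. Synchronous inputs are given by nondeterministic automata. Bold entries are proved here.

## 5 Can the tapes be tested one at a time?

The known algorithms for synchronous relations use Proposition 1 and test each $\not\sim_j$ separately for an infinite clique. Our proof of Theorem 2 instead assumes recognizability of the whole relation before bounding the index on any one tape. The next result shows that separate tests are impossible for deterministic rational relations.

**Proposition 6.** *Given a deterministic 3-tape automaton, it is undecidable whether $\sim_3$ has finite index.*

*Proof.* Equivalence of deterministic 2-tape automata $\mathcal A,\mathcal B$ over infinite words is undecidable [10]. Take fresh letters $a$ and $\#$. Let $R$ consist of the triples $(a^n\#x_1,\ x_2,\ a^m\#y)$, with $y\in\{a,\#\}^\omega$, such that

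- $n=m$ and $(x_1,x_2)\in R(\mathcal A)$, or
- $n\ne m$ and $(x_1,x_2)\in R(\mathcal B)$.

A deterministic automaton for $R$ compares $n$ with $m$ and then simulates $\mathcal A$ or $\mathcal B$. If $R(\mathcal A)=R(\mathcal B)$, then $\sim_3$ has at most two classes. Otherwise, a pair on which $\mathcal A$ and $\mathcal B$ disagree shows that the words $a^m\#a^\omega$ are pairwise inequivalent. ∎

## A Proof of Theorem 2

Fix $\mathcal A$, with states $Q$ and priorities $1,\dots,h$, and let $R=R(\mathcal A)$.

### A.1 Deleting loops

For $u\in\Sigma_j^*$, let $D_j(u)$ be the set of states reachable from $q_0$ by a path with $j$-label $u$. The set $D_j(ua)$ depends only on $D_j(u)$ and $a$. The projection of $\mathcal A$ to tape $j$ shows that $u\equiv_{|Q|}v$ implies $D_j(u)=D_j(v)$.

**Lemma 7.** *If $D_j(uw)=D_j(u)$ and $uw^n\approx_j uw^{n+p}$ for some $n$, then $u\approx_j uw^p$.*

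*Proof.* Consider the runs on $x[j:=uy]$ and $x[j:=uw^py]$. They coincide until $u$ has been consumed. If this never happens, they coincide forever.

Otherwise they reach a common state $q\in D_j(u)$, with remaining inputs of the form $x'[j:=y]$ and $x'[j:=w^py]$. Since $D_j(uw^n)=D_j(u)$, some path from $q_0$ to $q$ has a label $v$ with $v_j=uw^n$. Now $R_q=v^{-1}R$ and $uw^n\approx_j uw^{n+p}$, so $R_q$ contains both remaining inputs or neither. ∎

We next construct Büchi transducers $T_0,T_1$ such that $T_i$ accepts exactly the tuples of value $i$. The transducer simulates $\mathcal A$. At some point it guesses a priority $c$, even for $i=1$ and odd for $i=0$, and a set $J$ of tapes. From then on:

- it permits only steps of $\mathcal A$ that avoid the tapes in $J$ and enter states of priority at most $c$;
- the steps entering priority $c$ are final;
- it may read arbitrary letters from the tapes in $J$ by non-final transitions.

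We also let the state of $T_i$ record, for each $j$, the set $D_j(u)$ for the word $u$ read so far on tape $j$.

Let $m\ge|Q|$ bound the numbers of states of $T_0$ and $T_1$, and put
$$s_0=1,\qquad s_{n+1}=m\,s_n^k,\qquad s=s_h.$$
Then $|Q|\le s\le m^{(k+1)^h}$.

*In Lemmas 8–10 we assume that $R$ is recognizable.* Let $r$ be twice the largest number of states of a Büchi automaton in some presentation of $R$, and at least 1. An NFA with $r$ states can follow a run of such an automaton and record whether it passes a final state. Hence, for nonempty words over $\Sigma_j$,
$$u_i\equiv_r v_i\ \text{ for all } i\quad\Longrightarrow\quad u_1u_2\cdots\ \sim_j\ v_1v_2\cdots. \tag{1}$$
In particular, $\equiv_r$ refines $\approx_j$. Choose $M\ge1$ such that $w^M\equiv_r w^{2M}$ for all words $w$ on all tapes. Lemma 7 gives
$$D_j(uw)=D_j(u)\quad\Longrightarrow\quad uw^M\approx_j u. \tag{2}$$
The numbers $r$ and $M$ occur only in the proof, and none of our bounds depends on them.

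### A.2 Replacing periods

Fix a finite tuple $t$. A tuple $p$ of nonempty words is *neutral* if $t_jp_j\approx_j t_j$ for all $j$. A *chain of height $n$* is a sequence of neutral tuples $p^{(0)},\dots,p^{(n)}$ such that

- $t(p^{(i)})^\omega$ has value $i\bmod 2$, for $0\le i\le n$;
- $(p^{(i)})^M$ is a prefix of $p^{(i+1)}$, for $0\le i<n$.

**Lemma 8.** *There is no chain of height $h$.*

*Proof.* Suppose there is one. Put $U^{(i)}=(p^{(i)})^M$, $\mathcal U_l=\{U^{(0)},\dots,U^{(l)}\}$ and $Y=t\,\mathcal U_h^*$. By neutrality, $y^{-1}R=t^{-1}R$ for all $y\in Y$.

For $i\le l$, the tuple $U^{(i)}$ is a prefix of $U^{(l)}$ and its components are $\equiv_r$-idempotent. Thus $U^{(i)}U^{(l)}\equiv_r U^{(l)}$ on every tape. Grouping factors into blocks that end with $U^{(l)}$ and applying (1), we obtain:

> (∗) If $y\in Y$ is followed by an infinite product of members of $\mathcal U_l$ in which $U^{(l)}$ occurs infinitely often, the resulting tuple has value $l\bmod2$.

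The run *forced* by a finite tuple $y$ is the longest path of $\mathcal A$ from $q_0$ whose label is a prefix of $y$. It is an initial segment of the run on every extension of $y$. For $y\in Y$, let $c_l(y)$ be the largest priority that is entered after this segment in some run on an input from $y\,\mathcal U_l^\omega$. Put $c_l=\min_{y\in Y}c_l(y)$. Since the sets $\mathcal U_l$ increase with $l$, we have $c_0\le\dots\le c_h$.

Fix $l$ and choose $y$ with $c_l(y)=c_l$. Every $y'\in y\,\mathcal U_l^*$ satisfies $c_l(y')\le c_l(y)$, and hence $c_l(y')=c_l$. So we can append finitely many members of $\mathcal U_l$ to $y'$ in such a way that the forced run enters priority $c_l$ once more.

Starting from $y$, alternate this operation with appending $U^{(l)}$. In the run on the limit, the largest priority seen infinitely often is $c_l$. By (∗), $c_l$ is even iff $l$ is odd. Therefore $c_0<\dots<c_h$, which is impossible with $h$ priorities. ∎

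**Lemma 9.** *Let $t,e,e'$ be finite tuples such that $(t_j,e_j)$ is $s$-linked and $e'_j\equiv_s e_j$ for all $j$. Then $te^\omega$ and $te'^\omega$ have the same value.*

*Proof.* Suppose not. Rename the two periods $e^{(0)},e^{(1)}$ so that $t(e^{(i)})^\omega$ has value $i$. Replace both by their $M$th powers. This preserves their $\equiv_s$-classes and, by (2), makes them neutral. We prove the following claim for $n=0,\dots,h$.

> *Claim.* For each $j$, let $K_j$ be an NFA over $\Sigma_j$ with at most $s_{h-n}$ states, in which $e^{(0)}_j$ labels a cycle at a state $\kappa_j$. Then there is a chain of height $n$ whose last tuple $p$ is such that $p_j$ labels a cycle at $\kappa_j$ for every $j$.

For $n=h$ and one-state automata with loops on all letters, the claim contradicts Lemma 8. For $n=0$ it holds with $p=e^{(0)}$.

Assume the claim for some $n<h$, and let $K_j,\kappa_j$ be given for $n+1$. Put $i=(n+1)\bmod2$ and $e=e^{(i)}$. Since $e_j\equiv_s e_j^{(0)}$, we can fix a cycle of $K_j$ at $\kappa_j$ labelled $e_j$. Let
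$$T=T_i\times K_1\times\dots\times K_k,$$
where a letter read on tape $j$ advances $T_i$ and $K_j$. This transducer has at most $m\,s_{h-n-1}^k=s_{h-n}$ states.

*Finding a cycle.* Take an accepting path of $T_i$ on $te^\omega$. Label the positions of each $e_j^\omega$ with states of $K_j$ according to the fixed cycle. After $t$ has been consumed, this turns the path into a path of $T$.

By the pigeonhole principle, this path has a segment $\gamma$ that contains a final transition, reads every tape, and begins and ends with the same state and the same head positions modulo $|e_1|,\dots,|e_k|$. Let $\alpha$ be the initial path of $T_i$ preceding $\gamma$.

For each $j$, mark a point of $\gamma$ at which the word consumed on tape $j$ lies in $t_je_j^*$. Let $\kappa'_j$ be the state of $T$ at that point. Its $K_j$-component is $\kappa_j$.

*Applying the induction hypothesis.* Let $K'_j$ be the projection of $T$ to tape $j$. Going once around $\gamma$ from the $j$th mark shows that a positive power of $e_j$ labels a cycle of $K'_j$ at $\kappa'_j$. This power is $\equiv_s$-equivalent to $e_j^{(0)}$, so $e_j^{(0)}$ labels such a cycle too.

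The claim for $n$ now gives a chain of height $n$, with last tuple $p$, such that for each $j$ there is a cycle $\zeta_j$ of $T$ at $\kappa'_j$ with $j$-label $p_j$.

*Extending the chain.* Form a cycle $\gamma'$ by inserting $\zeta_j^M$ into $\gamma$ at the $j$th mark, for every $j$. If marks coincide, use any order. Let $y_j$ be the $j$-label of $\gamma'$ read once around from the start of the inserted $\zeta_j^M$. Then $y_j$ begins with $p_j^M$ and labels a cycle of $K_j$ at $\kappa_j$. It remains to show that $y$ is neutral and that $ty^\omega$ has value $i$.

The path $\alpha\gamma'^\omega$, viewed in $T_i$, is accepting. Its label is $uy^\omega$, where $u_j$ is the word consumed on tape $j$ before the first inserted $\zeta_j^M$. So $uy^\omega$ has value $i$.

Both $u_j$ and $u_jy_j$ arise from words in $t_je_j^*$ by inserting factors $w^M$, where each $w$ is the $j$-label of one of the cycles $\zeta_l$. If $v$ is the word preceding such a factor, then $D_j(vw)=D_j(v)$, because the state of $T_i$ records $D_j$. By (2), we can delete these factors from right to left without changing the $\approx_j$-class. As $e$ is neutral, this gives
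$$u_j\approx_j t_j\qquad\text{and}\qquad u_jy_j\approx_j t_j.$$
Hence $t_jy_j\approx_j t_j$, and $ty^\omega$ has the value of $uy^\omega$. So $y$ extends the chain as required. ∎

### A.3 Shortening prefixes

Let $L$ be the largest index of $\equiv_s$ over the $k$ alphabets, and put $s'=|Q|\,L^{k-1}$.

**Lemma 10.** *If $(u,w)$ is an $s'$-linked pair over $\Sigma_j$, then $uw\approx_j u$.*

*Proof.* We have $D_j(uw)=D_j(u)$. By Lemma 7 it suffices to prove $uw^M\approx_j uw^{M+1}$.

Suppose that this fails. The two corresponding residuals of $R$ are recognizable, so they differ on a UP tuple $x$. By the choice of $M$, the tuples
$$x[j:=uw^nx_j]\qquad\text{and}\qquad x[j:=uw^{n+1}x_j] \tag{3}$$
have different values for every positive multiple $n$ of $M$.

For $l\ne j$, write $x_l=t_le_l^\omega$ with $(t_l,e_l)$ $s$-linked. By Lemma 9, replacing each $e_l$ by a shortest $\equiv_s$-equivalent word changes none of the values in (3). So we may assume $|e_l|\le L$.

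Take $n>\sum_{l\ne j}|t_l|$ and consider the run of $\mathcal A$ on the first tuple in (3). It consumes all of $uw^n$, since otherwise it would also be the run on the second tuple. Cut it at the first moments when $u,uw,\dots,uw^n$ have been consumed. One of the $n$ segments between these cuts reads no letter of any prefix $t_l$. Let $J$ be the set of tapes $l\ne j$ on which $t_l$ has been consumed when this segment starts. The segment reads only tapes in $J\cup\{j\}$.

Consider the automaton that stores a state of $\mathcal A$ and a position modulo $|e_l|$ for each $l\in J$. It simulates $\mathcal A$, taking the letters of tape $l\in J$ from $e_l$, and it has no steps on tapes outside $J\cup\{j\}$. Its projection to tape $j$ has at most $s'$ states. Our segment gives a path labelled $w$ in this projection, so there is also a path labelled $ww$ between the same states.

Substituting this path for the segment gives the run of $\mathcal A$ on the second tuple in (3). The two runs share an infinite suffix, so the two values agree. This is a contradiction. ∎

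### A.4 The algorithm

Let $c$ be the largest index of $\equiv_{s'}$ over the alphabets, and put
$$N=3\cdot c!,\qquad s^*=\max\Big(s,\ \max_j\,(|\Sigma_j|+1)^N\Big).$$
These numbers are computable from $\mathcal A$ in elementary time.

Suppose that $R$ is recognizable. In a word of length at least $N$, colour each pair of cut points by the $\equiv_{s'}$-class of the factor between them. By Ramsey's theorem there is a monochromatic triangle. Cutting at its second and third points factors the word as $uwv$ with $(u,w)$ $s'$-linked. By Lemma 10, $uwv\approx_j uv$.

Thus every $\approx_j$-class contains a word shorter than $N$, and $\approx_j$ has index at most $s^*$. Since it is a right congruence, each class is accepted by a deterministic automaton with at most $s^*$ states. So $\equiv_{s^*}$ refines $\approx_j$.

Suppose that some product of $s^*$-cells meets both $R$ and its complement. Both intersections are accepted by Büchi transducers, so both contain UP tuples. We can write these as $te^\omega$ and $t'e'^\omega$, where $(t_j,e_j)$ is $s^*$-linked, $t'_j\equiv_{s^*}t_j$ and $e'_j\equiv_{s^*}e_j$. Since $t'_j\approx_j t_j$, the second has the value of $te'^\omega$. By Lemma 9 this is the value of the first, a contradiction. Hence **(C1)** holds for $s^*$.

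Conversely, if **(C1)** holds, then $R$ is the union of the products of cells that it meets. To check **(C1)** and to list these products, intersect each product with $T_0$ and with $T_1$ and test for emptiness. This takes elementary time. ∎

## B Proof of Theorem 3

Let $R$ be synchronous with $z^{-1}R=R$. Number the tapes so that the lengths $d_j=|z_j|$ satisfy $0\le d_1<\dots<d_k$. Prefixing a tuple with a power of $z$ does not change its value.

### B.1 Prefixes of equal length

**Lemma 11.** *There is a number $\sigma_0$ such that, on every tape $j$, the conditions $u\equiv_{\sigma_0}v$ and $|u|=|v|$ imply $u\approx_j v$.*

*Proof.* We first need a normal form. For a congruence of index at most $m$, every word of length at least $m$ is equivalent to a word $\alpha e^c\beta$ of the same length, where
$$|\alpha|\le m,\qquad 1\le|e|\le m,\qquad |\beta|\le m^2.$$
To see this, find equivalent prefixes $\alpha$ and $\alpha e$ of length at most $m$, with $e$ nonempty, and let $\beta$ be the rest of the word. As long as $|\beta|\ge m|e|$, two prefixes of $\beta$ are equivalent and have the same length modulo $|e|$. Delete the factor between them and restore the length with further copies of $e$.

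We now argue by induction on $j$. Suppose that $\sigma$ works for all tapes $l<j$, and let $m$ bound the index of $\equiv_\sigma$ on all alphabets. For $j=1$ take $\sigma=1$. Let $\mathcal B$ be a deterministic parity automaton for $R$ over the product alphabet, with $b$ states. Put $\lambda=\max(m,d_k)$. We show that $\sigma'=\max(\sigma,b\lambda^{k-1})$ also works for tape $j$.

Let $u\equiv_{\sigma'}v$ have equal length, and let $x,y$ be arbitrary. Choose $n\ge\max(m,|u|)$. It suffices to compare $z^n(x[j:=uy])$ with $z^n(x[j:=vy])$. These tuples differ only on tape $j$, in the window of positions $nd_j+1,\dots,nd_j+|u|$.

- On a tape $l>j$, this window lies inside $z_l^n$.
- On a tape $l<j$, it lies inside $x_l$, after the first $m$ letters. By the induction hypothesis, we may replace a long prefix of $x_l$ by its normal form $\alpha e^c\beta$ without changing either value. If the prefix is long enough, the window then lies inside $e^c$.

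Within the window, every tape other than $j$ is now periodic with period at most $\lambda$. There $\mathcal B$, together with the positions in these periods, acts as an automaton over $\Sigma_j$ with at most $b\lambda^{k-1}$ states. So $\mathcal B$ leaves the window in the same state on both inputs, and their values agree. ∎

### B.2 Replacing periods

Call a finite tuple *aligned* if its components are nonempty and have the same length. Aligned tuples are the nonempty words over the product alphabet. Since $R$ is synchronous, there is a morphism $\eta$ from aligned tuples to a finite semigroup $S$ such that the value of an infinite product of aligned tuples depends only on the sequence of their images [11].

Starting from the number $\sigma_0$ of Lemma 11, choose $\sigma_0\le\sigma_1\le\cdots$ with the following property:

> (†) If $e$ is aligned and $w\equiv_{\sigma_{n+1}}e_j$, then there is an aligned tuple $f$ with $f_j=w$, $\eta(f)=\eta(e)$, and $f_l\equiv_{\sigma_n}e_l$ for all $l$.

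Such numbers exist. An NFA can read $w$, guess the other components of $f$, and compute $\eta(f)$ and the $\equiv_{\sigma_n}$-classes of the components. Its size is bounded independently of $e$, and it accepts $e_j$. Take $\sigma_{n+1}$ to be at least this bound.

Put $N=|S|$ and $\sigma=\sigma_N$. Choose $g\ge1$ such that $z_j^{2g}\equiv_{\sigma_0}z_j^g$ for all $j$.

**Lemma 12.** *Let $t,e,e'$ be aligned tuples such that $z^g$ is a prefix of $t$. Suppose that $(t_j,e_j)$ is $\sigma$-linked and $e'_j\equiv_\sigma e_j$ for all $j$. Then $te^\omega$ and $te'^\omega$ have the same value.*

*Proof.* Suppose not, and rename the periods $e^{(0)},e^{(1)}$ so that $t(e^{(i)})^\omega$ has value $i$. Let $M$ be a positive multiple of $g$ such that all $M$th powers in $S$ are idempotent. We construct aligned tuples $p^{(0)},\dots,p^{(N)}$ such that

- $p^{(n)}_j\equiv_{\sigma_{N-n}}e_j^{(0)}$ for all $j$;
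- $t(p^{(n)})^\omega$ has value $n\bmod2$;
- $(p^{(n)})^M$ is a prefix of $p^{(n+1)}$, for $n<N$.

Start with $p^{(0)}=e^{(0)}$. Given $p=p^{(n)}$ with $n<N$, put $i=(n+1)\bmod2$ and $e=e^{(i)}$. For each $j$, property (†) gives an aligned tuple $f^{(j)}$ with $j$th component $p_j$ and image $\eta(e)$, whose components are $\equiv_{\sigma_{N-n-1}}$-equivalent to those of $e$. The *blocks* $(f^{(j)})^M$ all have length $\ell=M|p_1|$.

Let $W$ be a product of $d_k+1$ blocks, in places numbered $0,\dots,d_k$. Put $(f^{(j)})^M$ in place $(-d_j)\bmod(d_k+1)$. These places are distinct because the $d_j$ are distinct. Fill the other places with $(f^{(1)})^M$. Then $\eta(W)$ is a power of $\eta(e)$. So $tW^\omega$ has value $i$, and so does $z^\ell tW^\omega$.

Write $W_j=a_jb_j$ with $|b_j|=d_j\ell$, and put $y_j=b_ja_j$. The tuple $y$ is aligned. By the placement of the blocks, $y_j$ begins with $p_j^M$. Since we have rotated by whole blocks, $y_j\equiv_{\sigma_{N-n-1}}e_j$.

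The $j$th components of $z^\ell tW^\omega$ and $ty^\omega$ are
$$z_j^\ell t_j\cdot W_j^\omega\qquad\text{and}\qquad t_jb_j\cdot W_j^\omega.$$
The two displayed prefixes have the same length, and both are $\equiv_{\sigma_0}$-equivalent to $t_j$. For the first, this holds because $g$ divides $\ell$ and $t_j$ begins with $z_j^g$. For the second, it holds because $b_j$ is a product of words equivalent to $e_j$. By Lemma 11, $ty^\omega$ has value $i$. So we can take $p^{(n+1)}=y$.

Now put $U^{(n)}=(p^{(n)})^M$ and $\epsilon_n=\eta(U^{(n)})$. The prefix property and idempotency give $\epsilon_n\epsilon_{n'}=\epsilon_{n'}$ for $n\le n'$. As there are $|S|+1$ indices, $\epsilon_n=\epsilon_{n'}$ for some $n<n'$. Hence
$$\epsilon_n\epsilon_{n+1}=\epsilon_{n+1},\qquad \epsilon_{n+1}\epsilon_n=\epsilon_n.$$
Consider the tuple
$$t\,(U^{(n)}U^{(n+1)})^\omega=t\,U^{(n)}(U^{(n+1)}U^{(n)})^\omega.$$
The left factorization shows that it has the value of $t(p^{(n+1)})^\omega$. The right one shows that it has the value of $t(p^{(n)})^\omega$. These values differ, a contradiction. ∎

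### B.3 Counting the classes

Fix a tape $j$. Let $(u,w)$ be a $\sigma$-linked pair over $\Sigma_j$, and let $w'\equiv_\sigma w$. We claim that $uw^\omega\sim_j uw'^\omega$.

The contexts that distinguish these two words form a synchronous relation, so it suffices to consider a UP context $x$. We compare
$$X=z^g(x[j:=uw^\omega])\qquad\text{and}\qquad X'=z^g(x[j:=uw'^\omega]).$$
Choose a common multiple $c$ of $|w|$, $|w'|$ and the periods of the other components. Take it so large that $n_0=|z_j^gu|+c$ is at least $gd_k$ and both tuples are periodic, with period $c$, after position $n_0$. Choose $a\ge1$ such that all $a$th powers are $\equiv_\sigma$-idempotent.

Write $X=te^\omega$ and $X'=t'e'^\omega$, where $t,t'$ are aligned of length $n_0+ac$ and $e,e'$ are aligned of length $ac$. Each $e_l$ is an $a$th power and a suffix of $t_l$, so $(t_l,e_l)$ is $\sigma$-linked. The primed and unprimed tuples differ only on tape $j$, where $t_j\equiv_\sigma t'_j$ and $e_j\equiv_\sigma e'_j$. Lemma 11 lets us replace $t'$ by $t$, and Lemma 12 then proves the claim.

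Consequently, every UP word is $\sim_j$-equivalent to a word $uw^\omega$ in which $(u,w)$ is $\sigma$-linked and $w$ belongs to a fixed finite set of representatives. Consider two such words $uw^\omega$ and $u'w^\omega$ with $u\equiv_\sigma u'$ and $|u|\equiv|u'|\pmod{|w|}$. Appending copies of $w$ makes the prefixes equally long without changing their class. By Lemma 11, the two words are $\sim_j$-equivalent.

So the UP words meet finitely many $\sim_j$-classes, and $R$ is recognizable by Proposition 1. ∎

## C Proof of Theorem 4

Write $\Pi\wedge\Pi'$ for the coarsest common refinement of two partitions. The following lemma is a version of a result of Cosmadakis, Kuper and Libkin [6].

**Lemma 13.** *A relation that is both $\Pi$-recognizable and $\Pi'$-recognizable is $(\Pi\wedge\Pi')$-recognizable.*

*Proof.* Such a relation is synchronous. For a set $I$ of tapes, define $\sim_I$ like $\sim_j$, treating $I$ as one tape. By Proposition 1, it suffices to show that if $\sim_I$ and $\sim_J$ have finite index, then so does $\sim_{I\cap J}$.

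Split a tuple as $(a,b,c,d)$ according to $I\cap J$, $I\setminus J$, $J\setminus I$ and the remaining tapes. The matrix of values with rows $(a,b)$ and columns $(c,d)$ has finitely many distinct rows, and hence finitely many distinct columns. So each $(c,d)$ can be replaced by one of finitely many pairs without changing the value for any $(a,b)$. Likewise, each $(b,d)$ can be replaced by one of finitely many pairs without changing the value for any $(a,c)$.

Performing these replacements in succession moves any $(b,c,d)$ into a fixed finite set and preserves the value for all $a$. So finitely many contexts determine $\sim_{I\cap J}$. ∎

We prove the theorem by induction on $k-|\Pi|$. For the partition into singletons it is Theorem 2. For any other $\Pi$, let $R=R(\mathcal A)$.

Call a cycle of $\mathcal A$ *balanced* if it reads equally many letters from any two tapes in the same block of $\Pi$. Call a reachable state an *exit* if it lies on an unbalanced simple cycle.

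*Testing the exits.* For each exit $q$, choose such a cycle at $q$, with label $z$. Let $\Pi_z$ group the tapes according to the lengths $|z_j|$. Then $\Pi\wedge\Pi_z$ is strictly finer than $\Pi$.

Suppose that $R$ is $\Pi$-recognizable. Then so is its residual $R_q$, which is therefore synchronous. We also have $z^{-1}R_q=R_q$. After merging the blocks of $\Pi_z$, the relation $R_q$ satisfies **(C2)**, so it is $\Pi_z$-recognizable by Theorem 3. By Lemma 13 it is $(\Pi\wedge\Pi_z)$-recognizable.

We test this necessary condition for every exit, using the induction hypothesis. If a test fails, we answer no. Otherwise we have a synchronous presentation of $R_q$ for every exit $q$.

*Merging the tapes.* Consider a path from $q_0$ that meets no exit before its last state. It decomposes into balanced simple cycles and one simple path. So the numbers of letters it reads from two tapes in the same block differ by less than $|Q|$.

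We can therefore construct a deterministic $|\Pi|$-tape automaton $\mathcal A'$ for $R^\Pi$, by bounded-delay resynchronization as in [8]. It simulates $\mathcal A$ with one buffer for each original tape. When $\mathcal A$ needs a letter from an empty buffer, $\mathcal A'$ reads one letter from the merged tape of that block and distributes its components to the buffers. Until an exit is reached, each buffer holds at most $|Q|$ letters. Only boundedly many consecutive steps are served from the buffers, so we can merge them into the preceding reading step and keep the largest priority among them.

Suppose that the simulation reaches an exit $q$ with buffer contents $b$. The input lies in $R$ iff the unread part of the merged tapes lies in $(b^{-1}R_q)^\Pi$. This relation is effectively synchronous, so $\mathcal A'$ continues with a deterministic automaton for it.

Thus $R(\mathcal A')=R^\Pi$. Theorem 2 decides whether this relation is recognizable and computes a presentation if it is. The recursion has depth less than $k$, and each level takes time elementary in the size of its input and of the presentations returned by the level below. The total time is therefore elementary for fixed $k$. ∎
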